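\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newdefinition{definition}{Definition}
\newdefinition{ass}{Assumption}
\newdefinition{rmk}{Remark}
\newproof{pf}{Proof}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rds}{\mathbb{R}^{d\times d}_{\mathrm{sym}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tS}{\tilde S}
\newcommand{\jump}[1]{\Big[\int_\Omega #1\Big]_{t=0}^{t=\tau}}
\DeclareMathOperator{\diver}{div}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of Weak-strong Uniqueness for Heat Conducting
non-Newtonian Incompressible Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weak-strong uniqueness theorem of Gazca-Orozco
and Patel for incompressible fluids with a nonlinear, temperature-dependent
stress. We apply the monotonicity of the stress at the strain rate of the
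strong solution multiplied by the ratio of the two temperatures, and we move
the transport error for the entropy into the heat conduction term. The
relative energy inequality then closes after completing two squares, with no
decomposition into essential and residual parts. The argument yields the full
stability estimate. When the stress vanishes at rest, it also dispenses with
the positive lower bound on the temperature of the weak solution.
\end{abstract}

\end{frontmatter}

\section{Introduction and problem formulation}

An incompressible heat-conducting fluid fills a bounded Lipschitz domain
$\Omega\subset\R^d$, $d\in\{2,3\}$, during a finite time interval $(0,T)$. We
write $Q_\tau=(0,\tau)\times\Omega$ and $Q=Q_T$. The velocity $u$, the pressure
$p$ and the temperature $\theta>0$ obey
\begin{subequations}\label{eq:PDE}
\begin{align}
\partial_t u+\diver(u\otimes u)-\diver S+\nabla p&=0,\qquad \diver u=0,\\
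\partial_t\theta+\diver(\theta u)-\diver(\kappa(\theta)\nabla\theta)&=S:Du
\end{align}
in $Q$, where $Du=\frac12(\nabla u+\nabla u^\top)$ and the stress is
$S=\cS(Du,\theta)$. The initial and boundary conditions are
\begin{equation}
(u,\theta)|_{t=0}=(u_0,\theta_0),\qquad
u=0\ \text{ and }\ \nabla\theta\cdot n=0\ \text{ on }(0,T)\times\partial\Omega .
\end{equation}
\end{subequations}
As in the uniqueness theorem of \cite{GP}, the specific heat equals one and
there is no body force.

The source term $S:Du$ is merely integrable for solutions of finite energy, so
weak formulations usually replace the temperature equation by another balance.
Bul\'{\i}\v{c}ek, Feireisl and M\'alek \cite{BFM} use the local balance of total
energy. For compressible fluids, Feireisl and Novotn\'y \cite{FN} use an entropy
inequality together with the integrated energy balance. They prove weak-strong
uniqueness by means of a relative energy, a method that goes back to Dafermos
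\cite{Daf}; see \cite{BFN} for measure-valued solutions. Gazca-Orozco and Patel
\cite{GP} carried this approach over to \eqref{eq:PDE}.

To state their notion of solution, let
$V=\{v\in W^{1,2}_0(\Omega)^d:\diver v=0\}$, and let $H$ be the closure of $V$
in $L^2(\Omega)^d$. Throughout, a dot denotes the derivative along the velocity
of the \emph{weak} solution:
\[
\dot g:=\partial_t g+(u\cdot\nabla)g .
\]

\begin{definition}\label{def:weak}
Let $u_0\in H$ and $\theta_0>0$, with $\theta_0,\log\theta_0\in L^1(\Omega)$.
A \emph{dissipative weak solution} of \eqref{eq:PDE} is a pair $(u,\theta)$ with
\[
u\in L^\infty(0,T;H)\cap L^2(0,T;V),\quad 0<\theta\in L^1(Q),\quad
\log\theta\in L^2(0,T;W^{1,2}(\Omega)),
\]
such that, with $S=\cS(Du,\theta)$ and for a.e.\ $\tau\in(0,T)$,
\begin{subequations}
\begin{align}
\jump{u\cdot v}&=\int_{Q_\tau}\big[u\cdot\dot v-S:Dv\big],\label{eq:mom}\\
\jump{\psi\log\theta}&\ge\int_{Q_\tau}\big[\dot\psi\log\theta
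 -\kappa(\theta)\nabla\log\theta\cdot\nabla\psi\big]\notag\\
&\quad+\int_{Q_\tau}\psi\Big[\kappa(\theta)|\nabla\log\theta|^2
 +\frac{S:Du}{\theta}\Big],\label{eq:ent}\\
\jump{\big(\tfrac12|u|^2+\theta\big)}&\le0.\label{eq:en}
\end{align}
\end{subequations}
Here $v\in C_0^\infty([0,T)\times\Omega)^d$ is any solenoidal field,
$\psi\in C_0^\infty([0,T)\times\overline\Omega)$ is any non-negative function,
and $(u,\theta)$ is read as $(u_0,\theta_0)$ at $t=0$.
\end{definition}

This is \cite[Def.~1]{GP}, without some integrability requirements that we do
not use; the growth exponent $r$ of that paper is discussed in
Section~\ref{sec:WSU}. We compare such a solution with one of the following
kind.

\begin{definition}\label{def:strong}
A \emph{strong solution} is a pair $(U,\Theta)\in W^{1,\infty}(Q)^{d+1}$ with
$\inf_Q\Theta>0$ such that, with $\tS=\cS(DU,\Theta)$ and for a.e.\ $t$, we have
$U(t)\in V$ and
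\begin{subequations}\label{eq:strong}
\begin{align}
\int_\Omega(\partial_tU+(U\cdot\nabla)U)\cdot v&=-\int_\Omega\tS:Dv,\\
\int_\Omega(\partial_t\Theta+U\cdot\nabla\Theta)\,\varphi
&=\int_\Omega\big[\varphi\,\tS:DU-\kappa(\Theta)\nabla\Theta\cdot\nabla\varphi\big]
\end{align}
\end{subequations}
for all $v\in V$ and $\varphi\in W^{1,2}(\Omega)$.
\end{definition}

The classical solutions of \cite{GP} are Lipschitz and have temperature bounded
away from zero, so they are strong solutions by integration by parts. The
distance between the two solutions is measured by the relative energy
\[
\cE=\cE(u,\theta\,|\,U,\Theta)
=\tfrac12|u-U|^2+\theta-\Theta+\Theta(\log\Theta-\log\theta).
\]
The weak-strong uniqueness theorem \cite[Thm.~8]{GP} states that
$\int_\Omega\cE$ grows at most exponentially, and this is the result that we
reprove. The existence theorem of \cite{GP} is a separate statement, which we
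neither reprove nor use.

The proof in \cite{GP} compares $Du$ with $DU$. This splits the viscous
contribution into five terms. The errors that arise there and elsewhere are
estimated one at a time, through a decomposition into essential and residual
parts and a coercivity bound for $\cE$ taken from \cite{BFN}. We compare $Du$
with $(\theta/\Theta)DU$ instead. The viscous contribution is then a single
product, up to a bounded multiple of $\cE$. One integration by parts makes the
thermal contribution a single product as well, and each product is bounded
below by completing a square.

The functional $\cE$ and the choice of test functions are those of
\cite{FN,GP}. For linear laws, squares weighted by the ratio of the temperatures
are a known device; compare \cite[Sect.~5]{BFN} and, for a phase-field model,
\cite{LRS}. The bound $\cE\ge(\sqrt\theta-\sqrt\Theta)^2$ is the classical
comparison between relative entropy and Hellinger distance. Gess, Sauerbrey and
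Wu \cite{GSW} take the square root of the temperature as the unknown in a
stochastic Newtonian model with constant coefficients, with a different notion
of solution and a different functional. What we add is the use of the weighting
for a nonlinear monotone stress, and a treatment of the transport term that
needs no lower bound on $\theta$.

Section~\ref{sec:REI} derives the relative energy inequality in factorised
form, and Section~\ref{sec:WSU} deduces the theorem.

\section{Dissipative weak solutions satisfy a factorised relative energy
inequality}\label{sec:REI}

We shall use the abbreviations
\[
w=u-U,\qquad \rho=\sqrt{\theta/\Theta},\qquad z=\log(\theta/\Theta),\qquad
h=\rho^2-1-z .
\]
Since $z=2\log\rho\le2(\rho-1)$, we have
\begin{equation}\label{eq:coer}
\cE=\tfrac12|w|^2+\Theta h,\qquad h\ge(\rho-1)^2 .
\end{equation}
The constitutive functions are subject to the following conditions, in which
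$c_*=0$ is allowed.

\begin{ass}\label{as}
The functions $\cS\colon\Rds\times(0,\infty)\to\Rds$ and
$\kappa\colon(0,\infty)\to\R$ are locally Lipschitz. There are constants
$\nu,M>0$ and $c_*\ge0$ such that, for all $A,B\in\Rds$ and $s>0$,
\begin{gather}
(\cS(A,s)-\cS(B,s)):(A-B)\ge\nu|A-B|^2,\label{eq:mono}\\
\nu\le\kappa(s)\le M(1+\sqrt s),\qquad
|\cS(A,s)|\le M(|A|+\sqrt s)\ \text{ if }s\ge c_* .\label{eq:growth}
\end{gather}
\end{ass}

\begin{prop}\label{prop}
Let Assumption~\ref{as} hold, let $(u,\theta)$ be a dissipative weak solution
with $\theta\ge c_*$ a.e., and let $(U,\Theta)$ be a strong solution. Put
\[
X=\rho^{-1}Du-\rho DU,\qquad
b=(\kappa(\theta)-\kappa(\Theta))\nabla\log\Theta-w .
\]
Then, for a.e.\ $\tau\in(0,T)$,
\begin{multline}\label{eq:REI}
\jump{\cE}+\int_{Q_\tau}\Big[(\rho^{-1}S-\rho\tS):X
 +\Theta\,(\kappa(\theta)\nabla z+b)\cdot\nabla z\Big]\\
\le\int_{Q_\tau}(h\tS-w\otimes w):DU .
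\end{multline}
\end{prop}

\begin{pf}
We may take $v=U$ in \eqref{eq:mom} and $\psi=\Theta$ in \eqref{eq:ent}; the
routine approximation is recorded in Remark~\ref{rem:test}. Write
\[
\cE=\big(\tfrac12|u|^2+\theta\big)-u\cdot U-\Theta\log\theta+\Phi,\qquad
\Phi=\tfrac12|U|^2+\Theta\log\Theta-\Theta .
\]
The first three terms are governed by \eqref{eq:en}, \eqref{eq:mom} and
\eqref{eq:ent}. For the last one, $\int_\Omega u\cdot\nabla\Phi=0$ gives
\[
\jump{\Phi}=\int_{Q_\tau}\dot\Phi
=\int_{Q_\tau}\big[U\cdot\dot U+\dot\Theta\log\Theta\big].
\]
Combining the four relations, we find
\begin{multline}\label{eq:sum}
\jump{\cE}\le\int_{Q_\tau}\big[-w\cdot\dot U-z\dot\Theta+S:DU-\rho^{-2}S:Du\\
-\Theta\kappa(\theta)\nabla\log\theta\cdot\nabla z\big].
\end{multline}
Now take $v=w(t)$ and $\varphi=z(t)$ in \eqref{eq:strong}. The dot differs from
$\partial_t+U\cdot\nabla$ by $w\cdot\nabla$, and
$\int_\Omega z\,w\cdot\nabla\Theta=-\int_\Omega\Theta w\cdot\nabla z$ because
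$w(t)\in V$. Hence
\begin{align*}
\int_\Omega w\cdot\dot U&=\int_\Omega\big[(w\otimes w):DU-\tS:(Du-DU)\big],\\
\int_\Omega z\dot\Theta&=\int_\Omega\big[z\,\tS:DU
 -(\kappa(\Theta)\nabla\Theta+\Theta w)\cdot\nabla z\big].
\end{align*}
Insert these into \eqref{eq:sum}. The terms containing a stress add up to
\[
S:DU-\rho^{-2}S:Du+\tS:Du-(1+z)\tS:DU=h\tS:DU-(\rho^{-1}S-\rho\tS):X,
\]
and the factor multiplying $\nabla z$ is
\[
\kappa(\Theta)\nabla\Theta+\Theta w-\Theta\kappa(\theta)\nabla\log\theta
=-\Theta\,(\kappa(\theta)\nabla z+b).
\]
This is \eqref{eq:REI}.\qed
\end{pf}

\begin{rmk}\label{rem:test}
We check that $U$ and $\Theta$ are admissible test functions, a step that is
also implicit in \cite{GP}. Since $\tau<T$, a cut-off near $t=T$ has no effect.
By \eqref{eq:growth}, $S$ and $\kappa(\theta)$ belong to $L^2(Q)$. By
\eqref{eq:mono} and \eqref{eq:growth}, $S:Du/\theta\ge-M^2/(4\nu)$. Thus both
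terms in the last bracket of \eqref{eq:ent} are bounded below, and $\psi=1$
shows that they are integrable on $Q_\tau$. Extend $\Theta$ to a positive
Lipschitz function on $\R^{1+d}$ and mollify it. The approximations converge
uniformly and their first derivatives converge boundedly a.e., so dominated
convergence gives \eqref{eq:ent} for $\psi=\Theta$.

For $U$ we use two standard facts \cite[Ch.~I]{Tem}: smooth compactly supported
solenoidal fields are dense in $V$, and the Stokes eigenfunctions form an
orthogonal basis of both $H$ and $V$. Since
$u\otimes u\in L^1(0,T;L^2(\Omega))$ by Sobolev's embedding, the first fact
extends \eqref{eq:mom} to $v=\alpha(t)\phi(x)$ with $\alpha$ Lipschitz and
$\phi\in V$. The partial sums of the eigenfunction expansion of $U$ are finite
sums of such fields. They converge to $U$ in $W^{1,2}(0,T;H)$, and boundedly in
$V$ for a.e.\ $t$, which gives \eqref{eq:mom} for $v=U$.
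\end{rmk}

\section{Weak-strong uniqueness}\label{sec:WSU}

We can now state and prove the main result.

\begin{thm}\label{thm}
Let Assumption~\ref{as} hold. Let $(u,\theta)$ be a dissipative weak solution
with data $(u_0,\theta_0)$ and $\theta\ge c_*$ a.e., and let $(U,\Theta)$ be a
strong solution with data $(U_0,\Theta_0)$. Then, for a.e.\ $t\in(0,T)$,
\begin{equation}\label{eq:main}
\int_\Omega\cE(u(t),\theta(t)\,|\,U(t),\Theta(t))
\le e^{Ct}\int_\Omega\cE(u_0,\theta_0\,|\,U_0,\Theta_0).
\end{equation}
The constant $C$ depends only on $\cS$, $\kappa$, $\nu$, $M$, $\inf_Q\Theta$ and
the $W^{1,\infty}(Q)$ norms of $U$ and $\Theta$. If the data coincide, then
$u=U$ and $\theta=\Theta$ a.e.\ in $Q$.
\end{thm}

\begin{pf}
We apply \eqref{eq:mono} at the temperature $\theta$ to the matrices $Du$ and
$\rho^2DU$, whose difference is $\rho X$. This gives
\[
(\rho^{-1}S-\rho\tS):X\ge\nu|X|^2+a:X,\qquad
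a:=\rho^{-1}\cS(\rho^2DU,\rho^2\Theta)-\rho\,\cS(DU,\Theta).
\]
Completing the square here and in the thermal term, where
$\kappa(\theta)\ge\nu$, we get
\[
(\rho^{-1}S-\rho\tS):X\ge-\frac{|a|^2}{4\nu},\qquad
(\kappa(\theta)\nabla z+b)\cdot\nabla z\ge-\frac{|b|^2}{4\nu}.
\]
All derivatives of the weak solution now disappear from \eqref{eq:REI}:
\begin{equation}\label{eq:nograd}
\jump{\cE}\le\int_{Q_\tau}\Big[(h\tS-w\otimes w):DU
 +\frac{|a|^2+\Theta|b|^2}{4\nu}\Big].
\end{equation}
It remains to observe that
\begin{equation}\label{eq:lip}
|a|+|\kappa(\rho^2\Theta)-\kappa(\Theta)|\le C|\rho-1| .
\end{equation}
Indeed, both terms vanish at $\rho=1$. They are uniformly Lipschitz in
$\rho\in[\frac12,\frac32]$, since $(\rho^2DU,\rho^2\Theta)$ then stays in a fixed
compact subset of $\Rds\times(0,\infty)$. For the other values of $\rho$ we have
$1+\rho\le5|\rho-1|$, and \eqref{eq:growth} gives
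\[
|a|\le M(\rho|DU|+\sqrt\Theta)+\rho|\tS|,\qquad
\kappa(\rho^2\Theta)\le M(1+\rho\sqrt\Theta),
\]
so both terms are at most $C(1+\rho)$.

By \eqref{eq:lip} and \eqref{eq:coer}, the integrand on the right of
\eqref{eq:nograd} is at most $C(h+|w|^2)\le C\cE$. Gronwall's lemma, applied to
the integrable function $t\mapsto\int_\Omega\cE(t)$, yields \eqref{eq:main}. If
the data coincide, then $\cE=0$ a.e., and \eqref{eq:coer} gives $w=0$ and
$\rho=1$.\qed
\end{pf}

Theorem~\ref{thm} contains \cite[Thm.~8]{GP}, as we now verify. That theorem
concerns weak solutions with a lower bound $\theta\ge c_*>0$ and with velocity
in $L^r(0,T;W^{1,r}_0(\Omega)^d)$. Its hypotheses \cite[Assumption~3]{GP}
include our conditions on $\kappa$, Lipschitz continuity of $\cS(A,\cdot)$ on
compact subsets of $(0,\infty)$, uniformly for bounded $A$, and
\begin{gather*}
(\cS(A,s)-\cS(B,s)):(A-B)\ge c\big(|\cS(A,s)-\cS(B,s)|^2+|A-B|^2\big),\\
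|\cS(A,s)|\le c'(|A|^{r-1}+1),
\end{gather*}
where $c,c'>0$ and $r>\frac{2d}{d+2}$. The first inequality implies
\eqref{eq:mono} and, by Cauchy--Schwarz,
\[
c|A-B|\le|\cS(A,s)-\cS(B,s)|\le c^{-1}|A-B| .
\]
The lower bound forces $r\ge2$, so those weak solutions satisfy
Definition~\ref{def:weak}. The upper bound shows that $\cS$ is jointly locally
Lipschitz and that
\[
|\cS(A,s)|\le c^{-1}|A|+|\cS(0,s)|\le c^{-1}|A|+c'\sqrt{s/c_*}
\qquad\text{for }s\ge c_* .
\]
Thus Assumption~\ref{as} holds, and $c_*$ enters the constant in
\eqref{eq:main} only through $M$.

If in addition $\cS(0,s)=0$ for all $s$, then $|\cS(A,s)|\le c^{-1}|A|$ and we
may take $c_*=0$. In this case \eqref{eq:main} holds for every dissipative weak
solution, with no lower bound on its temperature and with a constant that does
not depend on it. An example is the Carreau--Yasuda law considered in \cite{GP},
\[
\cS(A,s)=\alpha(s)A+\beta(s)(1+\Gamma(s)|A|^2)^{\frac{q-2}{2}}A,\qquad 1<q\le2,
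\]
where $\alpha,\beta,\Gamma$ are locally Lipschitz and lie between two positive
constants.

\begin{rmk}
A body force $f\in L^2(0,T;W^{-1,2}(\Omega)^d)$ acting on both solutions changes
nothing. Its contributions to the right-hand side of \eqref{eq:REI} add up to
$\int_0^\tau(\langle f,u\rangle-\langle f,U\rangle-\langle f,w\rangle)=0$.
\end{rmk}

\begin{rmk}
The argument relies on the linear growth of the stress, which keeps $a$ of order
$\rho$ at high temperatures. Pure power laws with exponent different from $2$
are therefore not covered. The two-sided bound above shows that the hypotheses
of \cite[Thm.~8]{GP} exclude them as well.
\end{rmk}

\end{document}
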